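\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\skel}{skel}

\title{\Large A Four-Edge Theorem for Clustered Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In which cyclic orders can the edges leave a cluster in a c-planar
  drawing?  For connected clusters, the answer is a PQ-tree.  We
  answer the question for arbitrary clusters, with any number of
  components and any hierarchy inside them.  An order is realizable if
  and only if its restriction to every four edges is realizable.
  Moreover, the realizable orders of $k$ edges have a description with
  $O(k\log k)$ bits, which is optimal and computable in polynomial
  time.  This has the following consequences.
  \begin{inparaenum}[(i)]
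  \item The generic bottom-up algorithm of Bl\"asius and Rutter works
    for all clustered graphs.
  \item C-planarity of hierarchically described graphs, which can be
    exponentially large or recursive, is decidable in time polynomial
    in the description, without any connectivity assumption.
  \item Clustered graphs cannot express all constraints that arise in
    synchronized planarity or in simultaneous embeddings of two
    graphs.
  \end{inparaenum}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A clustered graph is a graph with a hierarchy of vertex sets, the
\emph{clusters}.  A drawing displays both structures faithfully if it
has no crossings and every cluster lies in a disc of its own, where the
discs nest like the clusters and no edge crosses the boundary of a disc
twice.  Such drawings are called \emph{c-planar}.  The inside and the
outside of a disc interact only through the cyclic order in which edges
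cross its boundary.  Thus, all that the rest of the graph needs to know
about a cluster is the set of orders that the cluster can realize.

If all clusters are connected, this set is represented by a PQ-tree.
This fact underlies the algorithm of Feng et al.~\cite{fce} and the
earlier one of Lengauer~\cite{l}.  Lengauer's input is a library of
cells, each of which may use other cells many times.  As he replaces
each cell by a small equivalent gadget, his running time depends on the
size of the library, although the described graph can be exponentially
larger.

Disconnected clusters realize sets of orders that no PQ-tree
represents.  Bl\"asius and Rutter~\cite{br-cd} determined these sets
for clusters without subclusters and pointed out that their description
does not survive nesting.  They showed that c-planarity can be tested
bottom-up, provided that one finds a family of constraints that is
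compactly representable, is closed under nesting, and can be
manipulated efficiently.

C-planarity was then proved to be polynomial by a different route.
Fulek and T\'oth~\cite{ft} solved the more general atomic embeddability
problem, and Bl\"asius et al.~\cite{bfr} gave a quadratic algorithm for
the equivalent problem \textsc{Synchronized Planarity}; see
also~\cite{fr}.  Recently, Fink et al.~\cite{fpr} extended this
approach to simultaneous embeddings of two graphs (2-SEFE).  These
algorithms transform the instance as a whole.  To our knowledge, it has
remained open which orders a general cluster admits, whether they can
be described in space polynomial in the number of outgoing edges, and
whether Lengauer's succinct problem is tractable for disconnected
clusters.

\subsection{Contribution \& Outline}

Our main result is the \emph{four-edge theorem}
(Theorem~\ref{thm:four}).  Whenever a cluster cannot realize a cyclic
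order, it already cannot realize the order of some four of the edges.
Hence, a cluster that can be drawn at all does nothing but forbid
certain pairs of edges to alternate.

In Section~\ref{sec:networks}, we adapt the operations for
\textsc{Synchronized Planarity} such that they keep track of all
orderings of one distinguished vertex.  This yields a bound of six
edges, which is best possible for \textsc{Synchronized Planarity}.  To
get from six to four, one has to use that clusters form a tree,
although the operations destroy this tree.  In Section~\ref{sec:four},
we find a parity property of trees that the operations preserve, and we
derive the theorem from it.  We also show that 2-SEFE expresses
constraints that no clustered graph expresses.

In Section~\ref{sec:family}, we obtain a closed family of constraints
with a representation of optimal size, and we solve c-planarity for
hierarchically described graphs.  For these inputs, the previous
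algorithms have to expand the description, which takes exponential time
or does not terminate.  We do not improve the running time for
explicitly given graphs.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs may have multiple edges but no loops.  We write $E(v)$ for the
set of edges incident to $v$.  A \emph{planar embedding} assigns to
each vertex $v$ a cyclic order of $E(v)$, its \emph{ordering}, such
that some planar drawing has these clockwise orders.  Two cyclic orders
are \emph{opposite} if one is the reverse of the other.  Two disjoint
sets \emph{alternate} in a cyclic order if it contains a subsequence
$a,c,b,d$ with $a,b$ from one set and $c,d$ from the other.

\subsection{The Order-Constraint of a Cluster}

We use the rooted \emph{cd-tree}~\cite{br-cd}, which has a node $\mu$
for each cluster.  The \emph{skeleton} $\skel(\mu)$ arises from the
graph by identifying each child cluster of $\mu$ to one vertex,
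identifying everything outside $\mu$ to the \emph{parent vertex}, and
removing loops.  The vertex that represents a child and the parent
vertex in the skeleton of this child are \emph{twins}.  They have the
same incident edges.  A clustered graph is c-planar if and only if its
skeletons have planar embeddings in which twins have equal
orderings~\cite[Theorem~1]{br-cd}.  By mirroring the skeletons on every
other level, we can require opposite orderings instead.

An \emph{order-constraint} on a set $S$ is a set of cyclic orders of
$S$.  Let $S$ be the set of edges leaving a cluster $\mu$.  Consider
all planar embeddings of the skeletons of $\mu$ and its descendants in
which twins have opposite orderings.  The resulting orderings of the
parent vertex of $\mu$ form the \emph{cluster constraint} $C(\mu)$.
These are the orders in which $S$ can leave a disc containing a
c-planar drawing of $\mu$.  Note that $C(\mu)$ is closed under
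reversal.

An order-constraint $C$ on $S$ is \emph{$r$-local} if it contains every
cyclic order $\sigma$ with the following property.  For each
$Q\subseteq S$ with $|Q|\le r$, some order in $C$ agrees with $\sigma$
on $Q$.

\subsection{Planar Embeddings}

The facts in this section are known; see, e.g.,~\cite{bfr,br-pq,bkm}.
Let $u$ be a cutvertex of a graph $H$.  The connected components of
$H-u$ partition $E(u)$ into \emph{parts}.  To \emph{detach} $u$ means
to replace it by one vertex for each part.  A choice of orderings is a
planar embedding of $H$ if and only if no two parts alternate at $u$
and the induced orderings are planar after detaching $u$.

For a partition $(A,B)$ of the vertices of a graph $K$, let $K_A$ be
obtained by identifying $B$ to a vertex $b$, and let $K_B$ be obtained
by identifying $A$ to a vertex $a$.  Loops are removed.

\begin{lemma}
  \label{lem:cut}
  If $a$ and $b$ have opposite orderings in planar embeddings of $K_B$
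  and $K_A$, then the orderings of the other vertices form a planar
  embedding of $K$.  Every planar embedding of $K$ arises in this way
  if $A$ and $B$ both induce connected graphs, or if both are
  independent sets.
\end{lemma}
\begin{proof}
  For the first claim, remove small discs around $a$ and $b$ and glue
  the two spheres.  For the second, we need a simple closed curve that
  separates $A$ from $B$, crosses each edge between them once, and
  crosses no other edge.  If both sides are connected, the cut is
  minimal and thus a cycle of the dual graph.  If both are
  independent, place a new vertex in every face and join it to the
  vertices of $A$ on the boundary of this face.  Faces that share an
  edge are joined to a common vertex of $A$, so the new edges form a
  connected graph containing $A$.  Take the boundary of a thin
  neighborhood of a spanning tree of this graph.
\end{proof}

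A \emph{strand} between two vertices $u$ and $w$ of $H$ is an edge
$uw$, or a component of $H-\{u,w\}$ that is adjacent to both, together
with its edges to $u$ and $w$.

\begin{lemma}
  \label{lem:bond}
  Let $u$ be a non-cutvertex of degree $d\ge 4$ in a planar graph $H$.
  One can find in polynomial time
  \begin{inparaenum}[\normalfont(i)]
  \item a set $X\subseteq E(u)$ with $2\le|X|\le d-2$ that is
    consecutive in all planar embeddings; or
  \item a vertex $w$ such that the edges in $E(u)$ belong to $d$
    different strands between $u$ and $w$.
  \end{inparaenum}

  In case {\normalfont(ii)}, every planar embedding can be given any
  ordering at $u$ by changing only the orderings of $u$ and $w$.  If
  also $\deg(w)=d$, then the component of $u$ is the union of the
  strands, the strands define a bijection $\psi\colon E(u)\to E(w)$,
  and in every planar embedding the orderings of $u$ and $w$ are
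  opposite under $\psi$.
\end{lemma}
\begin{proof}
  The orderings of $u$ are represented by a PQ-tree whose inner nodes
  correspond to the P- and R-nodes containing $u$ in the SPQR-tree of
  its block~\cite{br-pq}.  An edge between two inner nodes yields a set
  $X$.  So do two neighboring leaves if the only inner node is a
  Q-node.  Otherwise, $u$ is a pole of a P-node with $d$ edges, and we
  let $w$ be the other pole.

  In any planar drawing, $u$ and $w$ share a face of each strand, as
  another strand connects them.  Hence, we can draw the strands side by
  side in any order, keeping the orderings of their inner vertices.
  What remains of the component is attached only to $w$ and fits into
  any face at $w$.  If $\deg(w)=d$, nothing remains and each strand has
  one edge at $w$.  Then $d$ internally disjoint paths from $u$ to $w$
  show that the orderings are opposite.
\end{proof}

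A vertex $v$ of degree~3 has two possible orderings, which we encode
arbitrarily by a sign $s_v=\pm1$.

\begin{lemma}
  \label{lem:cubic}
  The signs that occur in planar embeddings of a planar graph are the
  solutions of a system of equations $s_u=\pm s_v$, each with $u$ and
  $v$ in the same component.  The system can be computed in polynomial
  time.
\end{lemma}
\begin{proof}
  A cutvertex of degree~3 is incident to a bridge, so its sign can be
  changed without affecting other vertices.  The sign of any other
  vertex of degree~3 is determined by the embedding of one skeleton in
  the SPQR-tree of its block, namely that of an R-node or of a P-node
  with three edges.  Such a skeleton has two embeddings, which are
  mirror images, and the embeddings of different skeletons can be
  chosen independently~\cite{dt}.
\end{proof}

\section{Networks and Their Summaries}
\label{sec:networks}

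A \emph{network} $N$ is a graph $H$ with a \emph{terminal} vertex $t$
and a set of pipes.  A \emph{pipe} consists of two vertices, its
\emph{ends}, and a bijection between their incident edges.  Different
pipes have disjoint ends, and $t$ is not an end.  A \emph{solution} is
a planar embedding of $H$ in which the ends of each pipe have opposite
orderings.  Let $S=E(t)$ and $k=|S|$.  The orderings of $t$ in
solutions form the order-constraint $C(N)$ on $S$.

The \emph{network of a cluster} $\mu$ is the disjoint union of the
skeletons of $\mu$ and its descendants.  It has a pipe for each pair of
twins, and its terminal is the parent vertex of $\mu$.  Its
order-constraint is $C(\mu)$.

We simplify a network step by step, and in doing so we break the
terminal into several vertices.  A \emph{state} of this process
consists of a graph $H$ with pipes and of a separate forest $F$.  The
forest has one leaf for each element of $S$.  We call its other
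vertices \emph{nodes}, even if they have degree~1.  Each node $x$ is
matched to a vertex $t_x$ of $H$ by a \emph{port}, which is a bijection
between $E(x)$ and $E(t_x)$.  Pipes and ports are \emph{links}, and no
vertex is an end of two links.  The \emph{degree} of a link is the
degree of its ends.  Each link is \emph{active} or \emph{retired}, and
a node is active if its port is.

A solution of a state has to satisfy only the active pipes.  It
assigns to each active node $x$ the ordering of $t_x$, viewed as an
order of $E(x)$.  Let $R$ be the set of all assignments obtained in
this way.  Initially, $F$ is a star whose center is matched to the
terminal and all links are active, so $R=C(N)$.  Retired links impose
no constraint.  We keep them for the argument in
Section~\ref{sec:four}.

\subsection{The Reduction}

Apart from retiring links, we use four operations.  All links they
create are active.
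\begin{description}
\item[Stretch.]  Take a link with ends $u$ and $v$ and a set
  $X\subseteq E(u)$.  Replace $u$ by a vertex $u_1$ incident to $X$, a
  vertex $u_2$ incident to $E(u)\setminus X$, and a new edge $u_1u_2$.
  Do the same for $v$ and the corresponding edges.  Link $u_1$ to $v_1$
  and $u_2$ to $v_2$, where in both links $u_1u_2$ corresponds to
  $v_1v_2$.
\item[Split.]  Take a component $K$ of $H$ and a partition $(A,B)$ of
  $K$ with both sides connected.  Replace $K$ by $K_A$ and $K_B$ and
  add a pipe between $a$ and $b$.  By Lemma~\ref{lem:cut}, this
  preserves $R$.
\item[Join.]  Take a pipe whose ends lie in different components.
  Remove the pipe and its ends and concatenate corresponding edges.
\item[Detach.]  Take a port such that $t_x$ is a cutvertex.  Detach
  $t_x$, replace $x$ by one node for each part, and match corresponding
  vertices by ports.
\end{description}
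Note that $F$ remains a forest.  If $H$ is non-planar at any time, we
stop and report $C(N)=\emptyset$.  Otherwise, let $d$ be the maximum
degree of an active link.  While $d\ge4$, we choose an active link of
degree $d$ and perform one of the following \emph{steps}.

The steps that modify or retire ports are \emph{port steps}.  Each of
them comes with a \emph{test} and with a rule that turns an assignment
passing the test into an assignment for the new state.  We will see
that an assignment belongs to the old set $R$ if and only if it passes
the test and its image belongs to the new set $R$.  All other steps
preserve $R$.

\paragraph{Case 1: All ends of the link in $H$ are cutvertices.}
\begin{compactenum}[(a)]
\item If the link is a port, we detach it.  The test is that no two
  parts alternate, and the new nodes receive the restrictions of the
  order to the parts.  This is correct by the description of embeddings
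  at cutvertices.
\item If it is a pipe with ends $u$ and $v$, we split off each
  component of $H-u$ that is adjacent to $u$.  Afterwards, the
  component of $u$ is a star with multiple edges and center $u$.  We do
  the same for $v$ and then join the pipe.  The two stars become a
  bipartite graph, so $R$ is preserved by Lemma~\ref{lem:cut}.
\end{compactenum}

In the remaining cases, the link has an end $u$ in $H$ that is not a
cutvertex, and we apply Lemma~\ref{lem:bond} to $u$.

\paragraph{Case 2: We obtain a set $X$.}
We stretch the link.  In every solution, $X$ is consecutive at $u$, and
for a pipe the corresponding edges are consecutive at the other end.
Thus, old and new solutions correspond to each other by inserting and
contracting the new edges.  For a port, the test is that $X$ is
consecutive.  The two new nodes receive the orders in which the new
edge takes the place of $E(u)\setminus X$ and of $X$, respectively.

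\paragraph{Case 3: We obtain a vertex $w$.}
We have $\deg(w)\ge d$.  If $w$ is an end of an active link, then
$\deg(w)=d$ by the choice of $d$.  Then we have the bijection $\psi$,
and $w$ is not a cutvertex either.
\begin{compactenum}[(a)]
\item If $w$ is not an end of an active link, we retire the link of
  $u$.  By Lemma~\ref{lem:bond}, the ordering of $u$ can be chosen
  freely without affecting any other end of an active link.  For a
  port, the test is empty and the order of its node is discarded.
\item If $u$ and $w$ are the ends of the same active pipe, with
  bijection $\varphi\colon E(u)\to E(w)$, then the pipe is satisfied if
  and only if the ordering of $u$ is invariant under
  $\varphi^{-1}\psi$.  A permutation preserves some cyclic order if and
  only if all its cycles have the same length~\cite{br-pq}.  If this
  fails, we report $C(N)=\emptyset$.  Otherwise, we retire the pipe,
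  which is again correct by Lemma~\ref{lem:bond}.
\item If $u$ and $w$ are ends of two active ports, we retire both.  The
  test is that the two orders are opposite under $\psi$, and both
  orders are discarded.  This is correct by Lemma~\ref{lem:bond}.
\item Otherwise, $u$ and $w$ are ends of different active links, at
  least one of which is a pipe.  By symmetry, let this be the link of
  $u$, and let $v$ be its other end.  We split off the inner vertices
  of each strand that has any.  This creates pipes of degree~2 and
  turns the strands into paths of length at most~2.  Now $v$ is not in
  the component of $u$, and we join the pipe.  The effect is that $w$
  takes the place of $v$ and some edges at this vertex are subdivided.
  Before the join, $v$ and $w$ had equal orderings in every solution,
  both being opposite to that of $u$.  Conversely, any ordering of $w$
  extends to a planar embedding of the paths.  So $R$ is preserved.
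\end{compactenum}

When all active links have degree at most~3, we take the equations of
Lemma~\ref{lem:cubic} and add an equation $s_u=\pm s_v$ for each active
pipe of degree~3.  If the system is inconsistent, we report
$C(N)=\emptyset$.  Otherwise, it partitions the active nodes of
degree~3 into classes, such that $R$ consists of all assignments with
prescribed relative signs within each class.  These conditions on pairs
of nodes are the \emph{final tests}.  If $x$ and $x'$ are in the same
class, then $t_x$ and $t_{x'}$ are connected by a sequence of edges and
pipes of $H$.

The \emph{summary} of $N$ is either the report $C(N)=\emptyset$, or it
consists of the changes that the port steps make to $F$ together with
all tests.  We can \emph{run} a cyclic order $\sigma$ of $S$ through
the summary, by assigning it to the initial node, applying the tests
and rules of the port steps in turn, and applying the final tests.

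\begin{lemma}
  \label{lem:summary}
  The summary can be computed in polynomial time and has at most $k$
  port steps.  If it reports $C(N)=\emptyset$, this is correct.
  Otherwise, an order belongs to $C(N)$ if and only if it passes all
  tests.
\end{lemma}
\begin{proof}
  Correctness follows by induction from the discussion of the steps.
  To count them, give an active link of degree $d\ge4$ the weight
  $2d-7$ if it is a pipe between two cutvertices, and the weight $d-3$
  otherwise.  All other links have weight~0.

  For a vertex that is not replaced, a stretch, split, or detach
  changes its component only by expanding or contracting connected
  subgraphs that avoid it.  Thus, these operations do not change
  whether it is a cutvertex.  A join can change this only for the
  leaves of the two stars in Case~1b, and for $w$ and vertices of
  degree~2 in Case~3d.

  If $d\ge 4$ is the sum of at least two positive integers $d_i$, then
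  $\sum_i\max(d_i-3,0)\le d-4$.  Hence, Case~1a decreases the total
  weight.  In Case~1b, each new pipe has an end outside the stars, and
  this end is not a cutvertex.  So the weight $2d-7$ is replaced by at
  most $2(d-4)$.  In Case~2, neither $u_1$ nor $u_2$ is a cutvertex,
  and their degrees are at least~3 and sum to $d+2$.  So $d-3$ is
  replaced by $d-4$.  Cases~3a--c retire links of positive weight.  In
  Case~3d, two links of weight $d-3$ are replaced by one of weight at
  most $2d-7$ and by links of weight~0.

  Thus, each step decreases the total weight.  If $N$ has $m$ edges,
  there are $O(m)$ steps.  Each adds $O(m)$ edges, as the maximum
  degree of a link never grows.  So the running time is polynomial.
  Finally, the total weight of the ports is initially at most $k$, it
  decreases in each port step, and it is unchanged by all other steps.
\end{proof}

\subsubsection{Related Work}

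The steps for pipes and the weight function are essentially those of
Bl\"asius et al.~\cite{bfr}, who build on Fulek and T\'oth~\cite{ft}
and on Carmesin~\cite{c}.  Case~1b is their operation
\textsc{EncapsulateAndJoin}, Case~2 is \textsc{PropagatePQ} for one
edge of the PQ-tree, and Case~3 follows \textsc{SimplifyMatching}.  We
added the ports and the forest $F$.  We also arranged Case~3 such that
it never simply deletes a link, which the next section relies on.

\section{The Four-Edge Theorem}
\label{sec:four}

Some tests compare three edges at one node with three edges at another
node, so they seem to involve six elements of $S$.  We show that, for
the network of a cluster, each of the two triples can be chosen to
contain an edge that points to the other triple.  This saves two
elements.

\subsection{A Parity Invariant}

The \emph{link graph} of a state has a vertex for each component of $H$
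and a single vertex for the whole forest $F$.  It has an edge, possibly
a loop, for each active or retired link.  A \emph{coloring} $h$ assigns
an element of $\mathbb Z_2$ to each edge of $H$, each edge of $F$, and
each link, such that
\begin{compactenum}[(C1)]
\item at each vertex of $H$ that is not an end of a link, all edges
  have the same color;
\item if $e$ and $e'$ correspond to each other under a link $\ell$,
  then $h(e)+h(e')=h(\ell)$.
\end{compactenum}
A state is \emph{balanced} if, for every coloring, the colors of the
links sum to~0 along every closed walk in the link graph.

\begin{lemma}
  \label{lem:balanced}
  All states in the reduction of the network of a cluster are balanced.
\end{lemma}
\begin{proof}
  The initial link graph is a forest, since its pipes correspond to
  distinct edges of the cd-tree and there is only one port.  A closed
  walk in a forest uses each edge an even number of times, so the
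  initial state is balanced.  Retiring a link changes neither the
  colorings nor the link graph.

  To \emph{switch} a component of $H$ means to add~1 to the colors of
  its edges and of all links with exactly one end in it.  This yields a
  coloring with the same sums along closed walks.  Now consider an
  operation, together with a coloring and a closed walk for the new
  state.  We find a coloring and a closed walk for the old state that
  have the same sum.

  After a stretch, the two new links have the same color, since both
  match the two new edges.  We give this color to the old link and use
  the old link wherever the walk uses one of the new ones.

  After a split, we can assume by switching that the new pipe has
  color~0.  Then the two copies of each edge of the cut have the same
  color, so we have a coloring of the old state.  We omit the new pipe
  from the walk.

  After a join, we give both halves of each concatenated edge the color
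  of this edge, and we give the old pipe color~0.  Each new component
  lies within the union of the two joined components.  So the walk
  becomes a closed walk in the old link graph by inserting the old pipe
  where necessary.

  After a detach, the new ports end in different components of $H$.  By
  switching these, we can assume that all new ports have color~0.
  Giving color~0 to the old port yields a coloring of the old state,
  and we use the old port in place of the new ones in the walk.
\end{proof}

If two distinct nodes $x$ and $x'$ lie in the same tree of $F$, we
denote the first edge of the path from $x$ to $x'$ by $e(x,x')$.

\begin{lemma}
  \label{lem:facing}
  Let $x$ and $x'$ be distinct nodes in a balanced state.
  \begin{compactenum}[\normalfont(i)]
  \item If $t_x$ and $t_{x'}$ are connected by a sequence of edges and
    pipes of $H$, then $x$ and $x'$ lie in the same tree of $F$.
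  \item If Case~3c applies to $u=t_x$ and $w=t_{x'}$, then $\psi$ maps
    $e(x,x')$ to $e(x',x)$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  For (i), give color~1 to the edges of the tree containing $x$ and to
  the ports of its nodes.  Give color~0 to everything else.  This is a
  coloring.  By assumption, there is a closed walk that consists of the
  port of $x$, some pipes, and the port of $x'$.  As its sum is~0, the
  port of $x'$ has color~1.

  For (ii), note that $e(x,x')$ is defined by (i).  Consider the strand
  whose edge at $u$ corresponds to $e(x,x')$.  Give color~1 to its
  edges and color~0 to all other edges of $H$.  At every vertex of $H$
  except $u$ and $w$, all edges have the same color.  Thus, (C1) holds
  and we can color the pipes according to (C2).  Now root each tree of
  $F$ at a node, using $x$ for its tree, and process the nodes
  top-down.  The port of a root gets color~0.  The port of any other
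  node gets the color that (C2) requires for the edge to its parent.
  In both cases, (C2) determines the colors of the edges to the
  children.  We obtain a coloring.

  The edge $e(x,x')$ has color~1.  At every node other than $x$ and
  $x'$, all edges have the same color, by (C2).  Hence, the whole path
  from $x$ to $x'$ has color~1, including $e(x',x)$.  Since $u$ and $w$
  lie in the same component, their two ports form a closed walk.  So
  the port of $x'$ has color~0, and the edge at $w$ corresponding to
  $e(x',x)$ has color~1.  Thus, it belongs to the chosen strand.
\end{proof}

\subsection{From Tests to Edges}

To translate tests into statements about $S$, we maintain for each node
$x$ and each $e\in E(x)$ a set $L(x,e)\subseteq S$ of
\emph{representatives}.  Initially, the edge leading to the leaf $s$
has the representative $s$.  When a node is replaced, its old edges keep
their sets at the new nodes.  When $x$ is stretched into $x_1$ and
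$x_2$, the set of the new edge at $x_1$ is the union of the sets
$L(x,f)$ over all edges $f$ that move to $x_2$, and vice versa.  The
sets at a node are non-empty and pairwise disjoint.

\begin{lemma}
  \label{lem:representatives}
  The following holds in every state.
  \begin{compactenum}[\normalfont(i)]
  \item If $\sigma$ has passed all previous tests, then the order
    assigned to an active node $x$ is the order that $\sigma$ induces
    on any choice of one representative for each edge in $E(x)$.
  \item If $x\ne x'$ lie in the same tree of $F$, then
    $L(x',f)\subseteq L(x,e(x,x'))$ for all
    $f\in E(x')\setminus\{e(x',x)\}$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  Statement (i) holds initially, and a detach only restricts orders.
  In a stretch, the new edge takes the place of a consecutive set of
  edges, so a representative of any of these edges marks its position.

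  We first show (ii) for adjacent nodes.  For a newly created edge, it
  holds by definition.  It remains true for an old edge $e$ when one of
  its endpoints is replaced.  Indeed, the two sets of $e$ do not
  change, and every other set at the new endpoint is a union of sets of
  edges other than $e$ at the old endpoint.  For a longer path, we
  chain these inclusions.
\end{proof}

\begin{theorem}
  \label{thm:four}
  Every cluster constraint is 4-local.
\end{theorem}
\begin{proof}
  Let $C$ be a cluster constraint.  The empty constraint is 4-local, so
  assume $C\ne\emptyset$ and consider the summary of the network of the
  cluster.  Let $\sigma\notin C$.  By Lemma~\ref{lem:summary}, there is
  a first test that $\sigma$ fails, whereas all orders in $C$ pass all
  tests.  Hence, Lemma~\ref{lem:representatives}(i) applies at the time
  of this test, both to $\sigma$ and to all orders in $C$.  We find
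  four elements on which no order in $C$ agrees with $\sigma$.

  Suppose the test belongs to Case~1a or Case~2.  Then $\sigma$ fails
  because two parts alternate at a node, or because $X$ alternates with
  its complement.  Four edges witness this.  Their representatives
  alternate in $\sigma$ but in no order in $C$.

  Otherwise, the test belongs to Case~3c or is a final test, and it
  compares two nodes $x$ and $x'$.  By Lemmas~\ref{lem:balanced}
  and~\ref{lem:facing}(i), they lie in the same tree.  Let $e=e(x,x')$
  and $e'=e(x',x)$.  We claim that there are triples $(e,f,g)$ at $x$
  and $(e',f',g')$ at $x'$ whose relative orientation is the same for
  all orders in $C$ and is different for $\sigma$.  For a final test,
  this is clear, as both nodes have degree~3.  In Case~3c, we use that
  a cyclic order is determined by the orientations of the triples
  containing a fixed element.  So the failure is witnessed by a triple
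  $(e,f,g)$ and its image under $\psi$, and $\psi(e)=e'$ by
  Lemma~\ref{lem:facing}(ii).

  Choose representatives $a,b$ of $f,g$ at $x$ and $a',b'$ of $f',g'$
  at $x'$.  By Lemma~\ref{lem:representatives}(ii), $a'$ represents $e$
  at $x$, and $a$ represents $e'$ at $x'$.  Thus, the two triples are
  oriented like $(a',a,b)$ and $(a,a',b')$.  It follows that no order
  in $C$ agrees with $\sigma$ on $\{a,b,a',b'\}$.
\end{proof}

The number four is optimal.  A non-empty cluster constraint admits both
orders of any three edges, but two isolated vertices with two outgoing
edges each exclude some orders.

A \emph{quartet} $ab|cd$ is a partition of four elements of $S$ into
two pairs.  It is \emph{forbidden} by $C$ if the two pairs alternate in
no order in $C$.  A cyclic order of four elements is determined up to
reversal by the one quartet that alternates in it.  We can therefore
restate the theorem as follows.

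\begin{corollary}
  \label{cor:quartets}
  A non-empty cluster constraint consists of exactly those orders in
  which no forbidden quartet alternates.
\end{corollary}

\subsection{Synchronized and Simultaneous Planarity}

A \emph{simultaneous embedding} of two graphs consists of planar
drawings of both that coincide on their common subgraph.  The problem
2-SEFE asks whether one exists.

\begin{theorem}
  \label{thm:separation}
  The following statements hold.
  \begin{compactenum}[\normalfont(i)]
  \item For every clustered graph, the orders that c-planar drawings
    induce on a given set of edges with a common endpoint form a
    4-local constraint.
  \item For every network $N$, the constraint $C(N)$ is 6-local.
  \item There is a constraint on six elements that is not 5-local, is
    of the form $C(N)$, and is the set of orderings of a vertex in the
    simultaneous embeddings of two graphs.
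  \end{compactenum}
\end{theorem}
\begin{proof}
  For (i), let $v$ be the common endpoint.  On the sphere, there is no
  difference between a cluster and its complement~\cite{br-cd}.  So we
  can root the hierarchy at $v$, and the orderings of $v$ form the
  constraint of the cluster containing all other vertices.  To restrict
  it to a subset of the edges, surround this cluster by a new one in
  which each remaining edge ends at a vertex of degree~1.  Now apply
  Theorem~\ref{thm:four}.

  For (ii), argue as in Theorem~\ref{thm:four}, without using
  Lemma~\ref{lem:facing}.  The first failed test is witnessed by four
  edges at one node or by two triples, and thus by at most six
  representatives.

  For (iii), let the common edges form two disjoint stars, with centers
  $p,q$ and leaves $p_1,p_2,p_3$ and $q_1,q_2,q_3$.  In the first
  graph, a further vertex $v$ is adjacent to all six leaves.  The
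  second graph has the edges $p_iq_i$ for $i=1,2,3$.  The common graph
  is a forest and thus has only one face.  So two planar embeddings
  yield a simultaneous embedding if and only if they agree at $p$ and
  $q$~\cite{js}.  The second graph forces $p$ and $q$ to have opposite
  orderings.  Hence, an ordering of $v$ occurs if and only if the
  triples $(p_1,p_2,p_3)$ and $(q_1,q_2,q_3)$ do not alternate and have
  opposite orientations.  The disjoint union of the two graphs, with
  pipes between the copies of $p$ and of $q$ and with terminal $v$, is
  a network with the same constraint.

  The order $(p_1,p_2,p_3,q_1,q_2,q_3)$ does not occur.  However,
  swapping any element with a neighbor from its own triple yields an
  order that occurs and does not change the order of the other five
  elements.
\end{proof}

\subsubsection{Related Work}

For connected clusters, Theorem~\ref{thm:four} follows from the PQ-tree
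representation, since a set is consecutive if and only if it does not
alternate with its complement.  For clusters without subclusters, it
follows in the same way from the partitioned PQ-constraints of
Bl\"asius and Rutter~\cite{br-cd}.  Both descriptions consist of
conditions of the kind tested in Cases~1a and~2.  It is the comparison
of different nodes that requires the parity invariant.

Schaefer~\cite{s} reduced c-planarity to 2-SEFE.  Angelini and Da
Lozzo~\cite{ad} studied the converse and gave a reduction for the case
that the common graph is connected.  As both problems are now known to
be polynomial~\cite{ft,fpr}, polynomial-time reductions no longer tell
them apart.  Theorem~\ref{thm:separation} does.  No reduction from
2-SEFE or \textsc{Synchronized Planarity} to c-planarity can preserve
the possible orders of the edges at a vertex, regardless of its size
and running time.

\section{A Closed Family of Order-Constraints}
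\label{sec:family}

A summary does not refer to the graph $H$.  We show that it is small
and that it can replace the network it came from.

\begin{lemma}
  \label{lem:small}
  A summary for $k\ge 2$ edges can be stored in $O(k\log k)$ bits.  From
  it, one can construct in polynomial time a network of size $O(k^2)$
  with the same order-constraint.
\end{lemma}
\begin{proof}
  An empty constraint is obtained from any network that contains $K_5$,
  so assume that the constraint is not empty.  Only a stretch adds an
  edge to $F$.  By Lemma~\ref{lem:summary}, the final forest has at
  most $2k$ edges and thus $O(k)$ nodes.  Each stretch or detach
  replaces a node by at least two nodes, so $O(k)$ nodes are created in
  total.  We store the final forest.  For each port step, we store its
  type, its old and new nodes, and the new edge if there is one.  This
  allows us to undo the steps in $F$.  Each node occurs in at most one
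  bijection $\psi$ or one class of the final tests.  Altogether, we
  store $O(k)$ numbers of $O(\log k)$ bits each.

  For the network, we go through the port steps backwards.  We maintain
  a graph with pipes that has a marked vertex for each active node,
  such that the orderings of the marked vertices in solutions form the
  set $R$.  For the final state, we take for each class a 3-connected
  planar cubic graph, e.g., a prism, and mark one vertex for each
  member.  Its embedding is unique up to mirroring, so we can name the
  edges at the marked vertices to obtain the prescribed relative signs.
  For a node of degree at most~2, we mark the center of a new star.

  We undo Case~3a by adding a star with marked center, and Case~3c by
  adding two marked vertices joined by parallel edges.  To undo Case~1a,
  we add a star with multiple edges that has one leaf for each part.
  We connect the leaves by pipes to the marked vertices of the new
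  nodes, unmark these, and mark the center.  The center admits exactly
  the orderings in which no two parts alternate, and the pipes pass on
  their restrictions to the parts.  To undo Case~2, we do the same with
  the parts $X$ and $E(u)\setminus X$ and add an edge between the two
  leaves.  Each of the at most $k$ steps adds $O(k)$ edges.  In the
  end, the only marked vertex is the terminal.
\end{proof}

Let $G$ be a graph with a vertex $v$, and assume that each other vertex
has an order-constraint on its edges.  The \emph{constrained-embedding
operation} $\varphi_G^v$~\cite{br-cd} returns the set of orderings of
$v$ in the planar embeddings of $G$ that respect these constraints.

\begin{theorem}
  \label{thm:family}
  The family of cluster constraints has the following properties.
  \begin{compactenum}[\normalfont(i)]
  \item It has $2^{\Theta(k\log k)}$ members on a set of size $k$, each
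    represented by a summary of $O(k\log k)$ bits.
  \item It is closed under all constrained-embedding operations, and
    these can be evaluated on summaries in polynomial time.
  \item Emptiness, membership, inclusion, and equality can be tested on
    summaries in polynomial time.
  \end{compactenum}
\end{theorem}
\begin{proof}
  The upper bound in (i) is Lemma~\ref{lem:small}.  A cycle with one
  outgoing edge at each vertex fixes the order up to reversal, which
  gives $(k-1)!/2$ different constraints.

  For (ii), form a cluster with skeleton $G$ and parent vertex $v$
  whose children realize the given constraints.  Its constraint is the
  result of the operation.  To compute a summary, we instead attach the
  networks of Lemma~\ref{lem:small} to the vertices of $G$ by pipes,
  make $v$ the terminal, and apply Lemma~\ref{lem:summary}.

  In (iii), emptiness and membership are covered by
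  Lemma~\ref{lem:summary}.  By Corollary~\ref{cor:quartets}, two
  non-empty cluster constraints satisfy $C\subseteq C'$ if and only if
  $C$ forbids every quartet that $C'$ forbids.  To test a quartet
  $ab|cd$, take a wheel with spokes $a,c,b,d$ in this order, add the
  other elements of $S$ as pendant edges at its center, and constrain
  the center by $C$.  The quartet is forbidden if and only if no planar
  embedding respects this constraint.  We decide this by (ii), with an
  isolated vertex as $v$.
\end{proof}

Thus, evaluating the operations bottom-up in the cd-tree, as proposed
in~\cite[Theorem~3]{br-cd}, tests c-planarity of every clustered graph
in polynomial time.  The definition in~\cite{br-cd} also allows a
constraint on $v$ itself, which the bottom-up algorithm does not use.
We have to exclude it unless $\mathrm P=\mathrm{NP}$.  It would allow
us to intersect arbitrarily many constraints, and forbidding the
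quartets $ab|cz$ and $bc|az$ for a fixed element $z$ expresses that $b$
lies between $a$ and $c$.  This is the NP-hard problem
\textsc{Betweenness}~\cite{o}.

By (iii), we can also decide in polynomial time whether two clusters
with the same outgoing edges are interchangeable in every clustered
graph.  They are if their constraints are equal, and otherwise a cycle
surrounding them tells them apart.

\subsection{Hierarchically Described Graphs}

A \emph{library} consists of graphs $B_1,\dots,B_r$, its \emph{cells}.
The cell $B_i$ has a parent vertex whose $k_i$ edges are its
\emph{pins}, and $k_1=0$.  Each other vertex is either ordinary or a
\emph{call} of some cell $B_j$, with a bijection between its edges and
the pins of $B_j$.  The \emph{unfolding} of $B_i$ of depth~0 is a
single vertex with $k_i$ outgoing edges.  The unfolding of depth
$\ell+1$ is the cluster with skeleton $B_i$ in which every call stands
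for a new copy of the unfolding of depth $\ell$ of the called cell.
Different copies of a cell may be drawn differently.

The library is \emph{c-planar} if all unfoldings of $B_1$ are.  If the
calls are acyclic, the unfolding does not change beyond depth $r$, and
the library describes one clustered graph, possibly of exponential
size.  This is the setting of Lengauer~\cite{l}, with pins modeled as
edges.  Otherwise, the library is recursive and has unfoldings of
unbounded depth.

\begin{theorem}
  \label{thm:library}
  C-planarity of a library, recursive or not, can be tested in time
  polynomial in its size.  If the library is not c-planar, then the
  unfolding of $B_1$ of depth
  $D=\sum_{i=1}^r\bigl(3\binom{k_i}{4}+1\bigr)$ is not c-planar.
\end{theorem}
\begin{proof}
  Let $C_i^\ell$ be the cluster constraint of the unfolding of $B_i$ of
  depth $\ell$.  Then $C_i^0$ contains all orders, and $C_i^{\ell+1}$ is
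  obtained from $C_1^\ell,\dots,C_r^\ell$ by the constrained-embedding
  operation of $B_i$.  These operations are monotone, so
  $C_i^{\ell+1}\subseteq C_i^\ell$ by induction.

  By Corollary~\ref{cor:quartets}, a constraint that shrinks becomes
  empty or forbids a new quartet.  For the cell $B_i$, this happens at
  most $3\binom{k_i}{4}+1$ times.  Moreover, once a round changes none
  of the constraints, no later round does.  Hence, $C_i^\ell=C_i^D$ for
  all $\ell\ge D$, and the library is c-planar if and only if
  $C_1^D\neq\emptyset$.

  We compute summaries round by round.  Their size depends only on the
  number of pins and not on the depth.  By Theorem~\ref{thm:family},
  each of the $rD$ operations thus takes time polynomial in the size of
  the library.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that two properties of connected clusters hold for all
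clusters.  Their realizable orders are determined by quadruples of
edges, and they can be summarized in a linear number of machine words.
This completes the bottom-up approach to c-planarity, extends it to
succinct inputs, and shows that c-planarity is less expressive than the
problems through which it was solved.

Two questions remain.  The small network of Lemma~\ref{lem:small} need
not be the network of a cluster.  Is every cluster constraint on $k$
edges realized by a cluster of size polynomial in $k$?  And which sets
of quartets are the forbidden quartets of some cluster?

\begin{thebibliography}{15}

\bibitem{ad}
Patrizio Angelini and Giordano Da~Lozzo.
\newblock {SEFE} = c-planarity?
\newblock {\em The Computer Journal}, 59(12), 2016.
\newblock See also arXiv:1404.6175.

\bibitem{bkm}
Therese Biedl, Michael Kaufmann, and Petra Mutzel.
\newblock Drawing planar partitions {II}: {HH}-drawings.
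\newblock In {\em Proceedings of WG'98}, volume 1517 of {\em Lecture
  Notes in Computer Science}, pages 124--136. Springer, 1998.

\bibitem{bfr}
Thomas Bl\"asius, Simon~D. Fink, and Ignaz Rutter.
\newblock Synchronized planarity with applications to constrained
  planarity problems.
\newblock {\em ACM Transactions on Algorithms}, 19(4), 2023.
\newblock arXiv:2007.15362.

\bibitem{br-cd}
Thomas Bl\"asius and Ignaz Rutter.
\newblock A new perspective on clustered planarity as a combinatorial
  embedding problem.
\newblock {\em Theoretical Computer Science}, 609, 2016.
\newblock arXiv:1506.05673.

\bibitem{br-pq}
Thomas Bl\"asius and Ignaz Rutter.
\newblock Simultaneous {PQ}-ordering with applications to constrained
  embedding problems.
\newblock {\em ACM Transactions on Algorithms}, 12(2), 2016.
\newblock arXiv:1112.0245.

\bibitem{c}
Johannes Carmesin.
\newblock Embedding simply connected 2-complexes in 3-space -- {V}. {A}
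  refined {K}uratowski-type characterisation.
\newblock Preprint, 2017.

\bibitem{dt}
Giuseppe Di~Battista and Roberto Tamassia.
\newblock On-line planarity testing.
\newblock {\em SIAM Journal on Computing}, 25(5):956--997, 1996.

\bibitem{fce}
Qing-Wen Feng, Robert~F. Cohen, and Peter Eades.
\newblock Planarity for clustered graphs.
\newblock In {\em Proceedings of ESA'95}, volume 979 of {\em Lecture
  Notes in Computer Science}, pages 213--226. Springer, 1995.

\bibitem{fpr}
Simon~D. Fink, Matthias Pfretzschner, and Ignaz Rutter.
\newblock A polynomial-time algorithm for 2-{SEFE}.
\newblock arXiv:2612.28657, 2026.

\bibitem{fr}
Simon~D. Fink and Ignaz Rutter.
\newblock Maintaining triconnected components under node expansion.
\newblock arXiv:2301.03972, 2023.

\bibitem{ft}
Radoslav Fulek and Csaba~D. T\'oth.
\newblock Atomic embeddability, clustered planarity, and
  thickenability.
\newblock {\em Journal of the ACM}, 69(2), 2022.
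\newblock arXiv:1907.13086.

\bibitem{js}
Michael J\"unger and Michael Schulz.
\newblock Intersection graphs in simultaneous embedding with fixed
  edges.
\newblock {\em Journal of Graph Algorithms and Applications},
  13(2):205--218, 2009.

\bibitem{l}
Thomas Lengauer.
\newblock Hierarchical planarity testing algorithms.
\newblock {\em Journal of the ACM}, 36(3):474--509, 1989.

\bibitem{o}
Jaroslav Opatrny.
\newblock Total ordering problem.
\newblock {\em SIAM Journal on Computing}, 8(1):111--114, 1979.

\bibitem{s}
Marcus Schaefer.
\newblock Toward a theory of planarity: {H}anani-{T}utte and planarity
  variants.
\newblock {\em Journal of Graph Algorithms and Applications},
  17(4):367--440, 2013.

\end{thebibliography}

\end{document}
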